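# Permissive Controller Synthesis with Memory and the Complexity of Two-Objective Stochastic Games

Claude

*Autonomous unpublished manuscript*

**Abstract.** A permissive controller for a probabilistic system offers a set of actions at each step. It must guarantee a quantitative property whichever offered action is taken, and it pays a penalty for the actions it withholds. Dräger et al. studied memoryless controllers of this kind and left the history-dependent case open. We treat that case for randomised controllers and dynamic penalties. It is a stochastic game with two objectives, a class for which decidability was known under a stopping assumption, but no complexity bound. We prove that the Pareto curve is a polygon with at most as many vertices as the controller has deterministic memoryless strategies. We then show that approximating it, with precision given in binary, is PSPACE-complete, with or without the stopping assumption. The exact problem is EXPTIME-hard and in EXPSPACE, and PSPACE-complete for acyclic games. For stopping games, approximation to exponentially many digits is EXPTIME-complete. The same results hold for ordinary turn-based stochastic games with two reachability objectives. For permissive synthesis, the lower bounds already hold for Markov decision processes.

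## 1. Introduction

Stochastic games are a standard model for controlling a system that is subject both to random faults and to an adversarial environment. Solving such a game produces a strategy that guarantees, for example, a given probability of completing a task.

A single strategy is often too rigid, because the action it prescribes may be unavailable or undesirable at runtime. Dräger, Forejt, Kwiatkowska, Parker and Ujma [13] therefore proposed to synthesise *multi-strategies*, which offer several actions and are charged a penalty for those they disallow. Their theory covers memoryless multi-strategies, and they name the history-dependent case as a direction for future work.

Memory matters here, since a controller that has already secured enough reward can afford to allow more. It also changes the nature of the problem. The controller must now bound two expectations, reward and penalty, against an opponent who may attack either. This is an instance of *multi-objective stochastic games* [9]. With one objective, stochastic games are in NP ∩ co-NP [11] and can be solved in quasi-polynomial time [18]. With two, Brenguier and Forejt [6] proved decidability for stopping games by showing that the Pareto curve has finitely many vertices. Their argument excludes accumulation points and gives no bound on the number of vertices. To our knowledge, no complexity bound for the exact two-objective problem has been published, apart from the lower bounds inherited from one objective.

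We prove the following, both for permissive synthesis with memory and for ordinary two-objective games.

| Problem | Games | Complexity |
|---|---|---|
| Precision $\varepsilon$, given in binary | all | PSPACE-complete |
| Precision $2^{-N}$, with $N$ in binary | stopping | EXPTIME-complete |
| Exact | acyclic | PSPACE-complete |
| Exact | all | EXPTIME-hard, in EXPSPACE |

Here "all" covers arbitrary game graphs with reachability objectives or lower bounds on finite expected rewards. For games that are not stopping, "exact" refers to the closure of the achievable set, as in the definition of Pareto curves in [1, 6].

The upper bounds rest on a structural fact: if one memoryless choice of the controller is optimal for two weightings of the objectives, then all value functions are affine between those weightings. For the lower bounds, we use the single real parameter that weights the objectives as an exponentially long array. Small gadgets force the opponent to move data between its cells.

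### 1.1. Related Work

Permissive strategies were introduced in [4] and penalties in [5], both for non-stochastic games. Brihaye and Goeminne [7] relate permissiveness to multi-weighted games, again without probabilities. Heck et al. [15] show that, for probabilistic safety, no shield can in general be both safe and fully permissive. For memoryless multi-strategies, [13] proves NP-hardness, with upper bounds NP (deterministic) and PSPACE (randomised).

Markov decision processes with two reachability objectives are solvable in polynomial time [14]. For games, Chen et al. [9] give set-valued Bellman equations and prove PSPACE-hardness when the number of objectives is unbounded. Ashok et al. [1] approximate Pareto curves of arbitrary reachability games, without a convergence rate.

We use several existing ideas. Our Bellman operator is the dual of that in [9], and its convex envelope is the belief splitting of Aumann and Maschler [2]. Strategies that store a promised payoff come from [10]. Our discounting estimate uses the doubling of variables from the theory of viscosity solutions [12]. The lower bounds use a recursive construction of a parabola related to Yarotsky's [19] and the stack encoding of Siegelmann and Sontag [17]. Balaji et al. [3] showed that iterating a piecewise linear map exponentially often is EXPTIME-hard, and applied this to finite-horizon control. Our games have no horizon, and the second objective supplies the counter.

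## 2. Preliminaries

Numbers in the input are rationals written in binary, and *poly* denotes a polynomial in the input length.

### 2.1. Stochastic Games

A stochastic game is a tuple $\mathsf G=\langle S_\Diamond,S_\Box,\bar s,A,\delta\rangle$. The finite state set $S=S_\Diamond\cup S_\Box$ is divided between the controller $\Diamond$ and the environment $\Box$, and $\bar s$ is the initial state. Each state $s$ has a non-empty set $A(s)$ of actions, and $\delta(s,a)$ is a distribution on $S$. A Markov decision process (MDP) is a game with $S_\Box=\emptyset$. Strategies may use randomisation and the whole history.

We put $n=|S|$ and $m=\sum_{s\in S_\Diamond}|A(s)|$, and write $p$ for the least positive transition probability.

A game is *stopping* if it has an absorbing state $\bot$, without rewards or penalties, that is reached almost surely from every state under all strategies. Discounted games are a special case. A stopping game is *acyclic* if the loop on $\bot$ is its only cycle.

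### 2.2. Properties and Rewards

A reward structure is a function $r:S\times A\to\mathbb Q_{\ge0}$. As in [13], we assume that the maximal expected total reward is finite from every state. We consider properties of the form "the expected total reward is at least $b$". Reachability is a special case, after recording in the state whether the target has been visited. In stopping games we allow rewards of both signs, and hence also upper bounds.

We use a standard fact about MDPs [16]. If the maximal expected total of a non-negative reward is finite, then it satisfies the Bellman equations and is attained by a deterministic memoryless strategy. It is therefore at most $2^{poly}$.

### 2.3. Convex Envelopes

For a continuous function $\varphi$ on a compact interval $D$, let $\operatorname{vex}\varphi$ be the largest convex function below $\varphi$. Its value at $\lambda$ is the minimum of $\mathbb E\,\varphi(\lambda')$ over random $\lambda'\in D$ with mean $\lambda$, and two values of $\lambda'$ suffice. Taking the envelope preserves Lipschitz bounds and the values at the endpoints, and commutes with adding an affine function.

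For $x\in\mathbb R^2$ and $\lambda\in[0,1]$ we write $x[\lambda]=\lambda x_1+(1-\lambda)x_2$. A *polygon* is the downward closure of the convex hull of finitely many points of $\mathbb R^2$.

## 3. Permissive Controller Synthesis with Memory

### 3.1. Multi-Strategies and Penalties

A *history* is a sequence $s_0B_0a_0s_1\dots s_k$, where $B_i$ is the set of actions allowed at step $i$ and $a_i\in B_i$. In environment states, $B_i=A(s_i)$.

**Definition 3.1 (Multi-strategy).** A multi-strategy $\theta$ maps each history ending in a state $s\in S_\Diamond$ to a distribution on the non-empty subsets of $A(s)$. A *compliant* strategy sees the history and the set $B$ just drawn, and chooses an action in $B$.

The multi-strategy is *sound* if the property holds for all compliant strategies and all environment strategies. Given a penalty function $\psi:S_\Diamond\times A\to\mathbb Q_{\ge0}$, allowing $B$ in $s$ costs $\psi(s,B)=\sum_{a\in A(s)\setminus B}\psi(s,a)$. The *dynamic penalty* of $\theta$ is the supremum of the expected total cost over the same strategies. For memoryless $\theta$, these notions agree with [13].

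**Definition 3.2 (Permissive synthesis with memory).** Given $\mathsf G$, $r$, $\psi$ and thresholds $b,c$, is there a sound multi-strategy with dynamic penalty at most $c$?

**Example 3.3.** The environment either collects reward 1 and moves to $s$, or moves to $t$. The controller state $t$ has two actions leading to $s$, with rewards 2 and 0. The controller state $s$ has two actions leading to $\bot$, with rewards 1 and 0. Disallowing an action of reward 0 costs 1, and $b=2$.

A sound memoryless multi-strategy must always restrict $s$, and must restrict $t$ with probability at least $1/2$. Its penalty is at least $3/2$. With memory we can always restrict $t$, and restrict $s$ only if $t$ was not visited. The penalty is then 1.

### 3.2. Menu Games

We treat permissive synthesis and ordinary two-objective games together. In a *menu game*, each state $s$ has a family $\mathcal B(s)$ of non-empty subsets of $A(s)$, called menus. In each round the controller picks $B\in\mathcal B(s)$ and the opponent picks $a\in B$. The payoff is a vector
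$$u(s,B,a)=u'(s,B)+u''(s,a)\in\mathbb Q^2,$$
and the next state is drawn from $\delta(s,a)$.

A controller strategy *achieves* $x\in\mathbb R^2$ if the expected total payoff is at least $x$, in both coordinates, against every opponent. Let $X_s$ be the set of vectors achievable from $s$.

We consider two kinds of instance. In both, the only menu of an environment state is $A(s)$.

- **Permissive synthesis.** In controller states, all non-empty subsets are menus. The payoff is $(r(s,a),-\psi(s,B))$, and the threshold is $x=(b,-c)$.
- **Ordinary two-objective games.** In controller states, the menus are the singletons. The payoff is $(r_1(s,a),r_2(s,a))$.

The input is the underlying stochastic game, so menus are not listed. The number of ways to select one menu per state is $K=\prod_s|\mathcal B(s)|\le2^m$.

Put $u^+=\max(u_1,u_2,0)$. A menu game is *positive* if:

- each coordinate of $u$ has constant sign;
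- every state has a menu all of whose payoffs are non-negative; and
- the maximal expected total $R_s$ of $u^+$ is finite from every state $s$.

Under the assumptions of Section 2.2, both kinds of instance are stopping or positive. For permissive synthesis, the non-negative menu is $A(s)$. From now on, every game is stopping or positive.

The *margin* of a threshold $x$ is
$$\operatorname{mar}(x)=\max\{t\in\mathbb R: x+(t,t)\in\operatorname{cl}X_{\bar s}\}.$$
The *exact problem* asks whether $\operatorname{mar}(x)\ge0$. The *$\varepsilon$-problem* asks the same under the promise that $|\operatorname{mar}(x)|\ge\varepsilon$. An algorithm for the latter approximates the margin by binary search.

### 3.3. Main Results

**Optimality.** Our first result bounds the size of the Pareto curve and of optimal controllers.

**Theorem 3.4.** *Each set $\operatorname{cl}X_s$ is a polygon with at most $K$ vertices. In a stopping game $X_s$ is closed, and each of its points is achieved by a strategy with at most $K$ memory elements per state and randomised memory updates.*

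For stopping games, the exact problem is therefore precisely that of Definition 3.2. Moreover, an optimally permissive multi-strategy exists whenever a sound one does. For other games, the exact problem asks whether both thresholds can be met up to every positive tolerance.

**Complexity.** Our main result is the following.

**Theorem 3.5.** *For permissive synthesis with memory, and for ordinary two-objective games:*

1. *The $\varepsilon$-problem, with $\varepsilon$ in binary, is PSPACE-complete.*
2. *On stopping games, the $2^{-N}$-problem, with $N$ in binary, is EXPTIME-complete.*
3. *The exact problem is EXPTIME-hard and in EXPSPACE.*
4. *On acyclic games, the exact problem is PSPACE-complete.*

*The lower bounds hold for stopping games with reachability properties. For permissive synthesis they hold for MDPs.*

Section 4 proves Theorem 3.4, and Section 5 proves the upper bounds.

For the lower bounds, we rescale the weight $\lambda$ to a variable $z$ in an exponentially long interval. We build states whose value functions are close to $z^2$, and store data in the deviations at the integers. Maxima, minima and averages act on these data pointwise. A further gadget makes the convex envelope at $k$ pass through the value at $k-d$, which shifts the data. Long shifts let us evaluate quantified Boolean formulas, and a unit shift inside a cycle lets us run a machine for exponential time. The details are in Appendix A.2.

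## 4. The Structure of Optimal Multi-Strategies

### 4.1. Bellman Equations

For a family $g=(g_s)_{s\in S}$ of continuous functions on $[0,1]$, define
$$Q_{s,B,a}(g)(\lambda)=u(s,B,a)[\lambda]+\sum_t\delta(s,a)(t)\,g_t(\lambda),$$
$$F(g)_s=\max_{B\in\mathcal B(s)}\ \operatorname{vex}\,\min_{a\in B}Q_{s,B,a}(g).$$
The operator $F$ is monotone and non-expansive in the supremum norm, and each $F(g)_s$ is convex.

**Stopping games.** Here we always take $g_\bot=0$. Let $\tau_s$ be the maximal expected time to reach $\bot$ from $s$, and let $T=2^{poly}$ be an integer bound on all $\tau_s$. For $s\ne\bot$ and every action $a$ we have $\tau_s\ge1+\sum_t\delta(s,a)(t)\tau_t$. Hence, for $e\ge0$,
$$g\le g'+e\tau\quad\Longrightarrow\quad F(g)_s\le F(g')_s+e(\tau_s-1)\qquad(s\neq\bot).\tag{1}$$

**Lemma 4.1.** *In a stopping game, $F$ has a unique fixed point $h$, and $F^k(0)\to h$ uniformly. If $g\le F(g)+\eta$ with $\eta\ge0$, then $g\le h+\eta T$. If $g\ge F(g)$, then $g\ge h$.*

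*Proof.* By (1), $F$ is a contraction in the norm $\max_{s\ne\bot}\|g_s\|_\infty/\tau_s$. Suppose $g\le F(g)+\eta$, and let $e\ge0$ be least with $g\le h+e\tau$. Then $g_s\le h_s+e(\tau_s-1)+\eta$ for $s\ne\bot$, so minimality forces $e\le\eta$. The last claim is symmetric. ∎

**Positive games.** Here $F(0)\ge0$, so $F^k(0)$ increases to a limit $h$ with $0\le h_s\le R_s$. Each $h_s$ is convex and lower semicontinuous on $[0,1]$, hence continuous. By Dini's theorem the convergence is uniform, so $F(h)=h$. By monotonicity, $h\le g$ whenever $g\ge0$ and $F(g)\le g$.

For $0<\gamma<1$, let $\mathsf G^\gamma$ be the game that stops with probability $1-\gamma$ before each round. Its operator is $\gamma F$. Its fixed point $h^\gamma$ satisfies $0\le(\gamma F)^k(0)\le h^\gamma\le h$ for all $k$. Thus $h^\gamma\to h$ uniformly as $\gamma\to1$.

**Lemma 4.2.** *In both cases, $\operatorname{cl}X_s=\{x:x[\lambda]\le h_s(\lambda)\text{ for all }\lambda\}$. In particular,*
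$$\operatorname{mar}(x)=\min_{\lambda\in[0,1]}\big(h_{\bar s}(\lambda)-x[\lambda]\big).$$

*Proof.* Let $X^k_s$ be the set achievable in the game truncated after $k$ rounds. The controller may randomise its menu and may choose a separate continuation after each triple $(B,a,t)$. By induction, as in [9], the sets $X^k_s$ are polygons and
$$X^{k+1}_s=\operatorname{conv}\bigcup_{B\in\mathcal B(s)}\ \bigcap_{a\in B}\Big(u(s,B,a)+\sum_t\delta(s,a)(t)X^k_t\Big).\tag{2}$$
Represent a polygon $Y$ by its support function $\lambda\mapsto\max_{x\in Y}x[\lambda]$. Weighted sums become weighted sums, and convex hulls of unions become maxima. Intersections become $\operatorname{vex}\min$, because an envelope is the supremum of the affine minorants. So $X_s^k$ has support function $F^k(0)_s$.

In a stopping game, the expected payoff after round $k$ tends to zero uniformly over strategies, and the claim follows.

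In a positive game, $X_s^k\subseteq X_s$, since the controller can switch to non-negative menus after round $k$. Conversely, fix a strategy achieving $x$ and some $\varepsilon>0$. Truncation does not decrease a non-positive coordinate. For a non-negative coordinate $i$, consider the opponent strategies whose $k$-round payoff is at most $x_i-\varepsilon$. These form a decreasing sequence of compact sets in the product topology. By monotone convergence their intersection is empty, so one of them is empty. Hence $x-(\varepsilon,\varepsilon)\in X^k_s$ for large $k$. ∎

### 4.2. Pareto Curves

A *selection* $\sigma$ chooses a menu $\sigma(s)$ in each state. It is *optimal at $\lambda$* if, for every $s$, the menu $\sigma(s)$ attains the maximum in $F(h)_s(\lambda)$.

**Lemma 4.3.** *In a stopping game, if one selection is optimal at both $\lambda_1$ and $\lambda_2>\lambda_1$, then every $h_s$ is affine on $[\lambda_1,\lambda_2]$.*

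*Proof.* Let $\ell_s$ be the affine function that agrees with $h_s$ at $\lambda_1$ and $\lambda_2$. Put $d_s=\max_{[\lambda_1,\lambda_2]}(\ell_s-h_s)\ge0$.

Fix $s\ne\bot$, and let $B$ be the selected menu. Write $Q_a=Q_{s,B,a}(h)$ and $W=\operatorname{vex}\min_{a\in B}Q_a$. Then $W\le h_s$, and $W$ agrees with $\ell_s$ at $\lambda_1$ and $\lambda_2$.

Let $a\in B$. Outside $[\lambda_1,\lambda_2]$, convexity of $W$ gives $Q_a\ge W\ge\ell_s$. Inside the interval, the chord of $Q_a$ lies above $\ell_s$, and $Q_a$ falls below its chord by at most $\sum_t\delta(s,a)(t)d_t$. So the affine function
$$\ell_s-\max_{a\in B}\sum_t\delta(s,a)(t)d_t$$
lies below every $Q_a$ on all of $[0,1]$. It therefore lies below $W$, and hence below $h_s$. This proves $d_s\le\max_a\sum_t\delta(s,a)(t)d_t$.

Since $d_\bot=0$, any bound $d\le e\tau$ improves to $d_s\le e(\tau_s-1)$ for $s\neq\bot$. Thus $d=0$. ∎

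*Proof of Theorem 3.4.* Suppose first that the game is stopping. The sets of weights at which the $K$ selections are optimal are closed and cover $[0,1]$. By Lemma 4.3, all $h_s$ are affine on the convex hull of each such set. Hence:

> (∗) The interval $[0,1]$ splits into at most $K$ intervals, on each of which all $h_s$ are affine.

For a positive game, apply (∗) to $h^\gamma$ along a sequence $\gamma\to1$ for which the breakpoints converge. Then (∗) holds for $h$ too. By Lemma 4.2, $Y_s=\operatorname{cl}X_s$ is a polygon with at most $K$ vertices.

In a stopping game, $F(h)=h$ says that the polygons $Y_s$ are a fixed point of (2). The controller stores a *promise* $x$, which is a vertex of $Y_s$ for the current state $s$. Being a vertex, $x$ lies in the intersection belonging to a single menu $B$, and the controller offers $B$.

After action $a$, write $x=u(s,B,a)+\sum_t\delta(s,a)(t)x^t$ with $x^t\in Y_t$. On reaching $t$, draw the new promise among the vertices of $Y_t$, with mean at least $x^t$. The initial promise is drawn in the same way from the vector to be achieved.

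In each coordinate, accumulated payoff plus promise is a submartingale with bounded increments. The expected time to reach $\bot$ is finite, and the promise there is zero. So the vector is achieved. Conditioning on the history turns this strategy into one of the form in Definition 3.1. ∎

### 4.3. Discounting

The next lemma removes the stopping assumption from the approximation problem. Its proof is in Appendix A.1.

**Lemma 4.4.** *Given a positive game, a threshold $x$ and $\varepsilon>0$ in binary, one can compute in polynomial time a rational $\gamma<1$ such that the margins of $x$ in $\mathsf G$ and $\mathsf G^\gamma$ differ by at most $\varepsilon$.*

## 5. Algorithms

For a stopping game, let $U\ge1$ bound the absolute values and slopes of $u[\cdot]$ and $u''[\cdot]$, and put $L=2UT$. By induction on $F^k(0)$, both $|h_s|$ and the Lipschitz constant of $h_s$ are at most $U\tau_s$.

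### 5.1. Approximation in Polynomial Space

By Lemma 4.4, applied with $\varepsilon/2$, we may assume that the game is stopping. We guess $h$ on an exponentially fine grid, from left to right.

There may be exponentially many menus, so we cannot store an envelope for each. However, an optimal split uses only two actions. Put
$$q_{s,a}(g)=u''(s,a)[\cdot]+\sum_t\delta(s,a)(t)g_t,\qquad W_{s,a,a'}(g)=\operatorname{vex}\min\big(q_{s,a}(g),q_{s,a'}(g)\big).$$
Then
$$F(g)_s=\max_{B\in\mathcal B(s)}\Big(u'(s,B)[\cdot]+\min_{a,a'\in B}W_{s,a,a'}(g)\Big).\tag{3}$$

Take an integer $M>6LT/\varepsilon$ with polynomially many bits, where we may assume $\varepsilon\le1$. Put $\rho=M^{-3}$ and $\lambda_k=k/M$. A *certificate* consists of numbers $g_s(\lambda_k)$ and $w_{s,a,a'}(\lambda_k)$ for $0\le k\le M$. They are multiples of $\rho$ in $[-L,L]$, with $g_\bot=0$, and must satisfy the following wherever the indices are defined:

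1. $|g_s(\lambda_{k+1})-g_s(\lambda_k)|\le L/M$;
2. $w(\lambda_{k-1})-2w(\lambda_k)+w(\lambda_{k+1})\ge-2\rho$ for each $w=w_{s,a,a'}$;
3. $w_{s,a,a'}\le\min(q_{s,a}(g),q_{s,a'}(g))+\rho$ at $\lambda_k$;
4. $g_s\le\max_B\big(u'(s,B)[\cdot]+\min_{a,a'\in B}w_{s,a,a'}\big)+\rho$ at $\lambda_k$;
5. $g_{\bar s}(\lambda_k)\ge x[\lambda_k]$.

Each condition involves at most three consecutive grid points, and menus can be enumerated in polynomial space. By Savitch's theorem, the existence of a certificate is decidable in PSPACE.

**Correctness.** If $\operatorname{mar}(x)\ge\varepsilon$, rounding $h$ and $W(h)$ down to multiples of $\rho$ gives a certificate.

Conversely, take a certificate and interpolate $g$ linearly. By conditions 2 and 3, the interpolation of
$$w_{s,a,a'}(\lambda_k)+\rho(k^2-M^2-1)$$
is convex and lies below both $q_{s,a}(g)$ and $q_{s,a'}(g)$. It therefore lies below $W_{s,a,a'}(g)$. By condition 4 and (3), $g\le F(g)+\rho(M^2+2)$ on the grid.

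The functions $g_s$ are $L$-Lipschitz and the $F(g)_s$ are $2L$-Lipschitz, so $g\le F(g)+6L/M$ everywhere. Lemma 4.1 and condition 5 give $\operatorname{mar}(x)\ge-6LT/M>-\varepsilon$. This proves the upper bound in Theorem 3.5(1).

### 5.2. Exponentially Many Digits in Exponential Time

Let the game be stopping. In plain value iteration the number of pieces can grow without bound [6], so we simplify the functions after each step.

Put $e_j=U(1-\frac1{2T})^j$, and choose $J=O(T(N+\log UT))$ with $e_JT<2^{-N}$. Let $d$ be least with $2^{-d}L\le e_J/4$. Both $J$ and $d$ are at most $2^{poly}$.

Starting from $g^0=0$, we maintain piecewise affine functions $g^j_s$ with Lipschitz constant at most $(U+1)\tau_s$ and
$$|g^j_s-h_s|\le e_j\tau_s.$$

For $s\ne\bot$, compute $\varphi=F(g^j)_s$ exactly. This takes time polynomial in the size of $g^j$ and the number of menus, as it only needs convex hulls and upper envelopes of lines. The function $\varphi$ is convex, with Lipschitz constant at most $(U+1)\tau_s-1\le L$. By (1), $|\varphi-h_s|\le e_j(\tau_s-1)$.

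Starting from $[0,1]$, bisect an interval whenever $\varphi$ deviates from its chord there by more than $e_j/4$. No interval of depth $d$ is bisected. Let $g^{j+1}_s$ interpolate the values of $\varphi$ at the resulting endpoints, rounded down to multiples of $2^{-d}$.

**Correctness.** Rounding changes slopes by at most 1. The total error is at most $e_j(\tau_s-\frac12)\le e_{j+1}\tau_s$. So the invariant is preserved.

It remains to count pieces. At a given depth, at most $K$ bisected intervals have a breakpoint of (∗) in their interior. Each of the others lies within an interval of (∗). On such an interval, $\varphi-h_s$ is convex and bounded in absolute value by $e_jT$, so its total variation is at most $4e_jT$. Each bisected subinterval accounts for more than $e_j/4$ of this variation.

Thus $g^{j+1}_s$ has at most $1+dK(16T+1)$ pieces, described by numbers of $O(d)$ bits. The algorithm runs in exponential time, and $g^J$ determines the margin with error less than $2^{-N}$. This proves the upper bound in Theorem 3.5(2).

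### 5.3. The Exact Problem

We claim that $\operatorname{mar}(x)<0$ if and only if there are $0=\lambda_0<\dots<\lambda_k=1$ with $k\le K$, and functions $g_s$ that are affine between these points, such that:

- $g_\bot=0$ in the stopping case, or $g\ge0$ in the positive case;
- $F(g)\le g$; and
- $g_{\bar s}(\lambda_i)<x[\lambda_i]$ for some $i$.

For necessity, take $g=h$ and use (∗). For sufficiency, the first two conditions imply $g\ge h$.

Since $F(g)_s$ is convex, $F(g)\le g$ need only be checked at the $\lambda_i$. A minimum of affine functions is concave, so each envelope at $\lambda_i$ is attained by a split between two of the points $\lambda_j$. The conditions therefore form an existential sentence over the reals, of size $2^{poly}$, in the unknowns $\lambda_i$ and $g_s(\lambda_i)$. The existential theory of the reals is in PSPACE [8], which gives the upper bound in Theorem 3.5(3).

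For an acyclic game, $h=F^n(0)$. For $k\le n$, applying (∗) to the $k$-round unfolding shows that $F^k(0)_s$ has at most $K^n$ pieces. One application of $F$ multiplies bit lengths by $O(n)$, up to an additive polynomial. All intermediate results therefore have length $2^{poly}$.

An application of $F$ consists of rational arithmetic, sorting, and tests on triples of points or lines. These operations need only space polylogarithmic in the length of the data. Composing the $n$ applications, and recomputing intermediate bits on demand, takes polynomial space. This proves the upper bound in Theorem 3.5(4).

## 6. Conclusions

We have extended permissive controller synthesis to randomised multi-strategies with memory, and obtained complexity bounds for two-objective stochastic games. A second objective already makes high-precision approximation PSPACE-complete and exact solution EXPTIME-hard.

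Three questions remain. For the exact problem on cyclic games, there is a gap between EXPTIME and EXPSPACE. In stopping games, Theorem 3.5(2) confines this gap to thresholds doubly exponentially close to the Pareto curve. For games that are not stopping, we do not decide whether a boundary point is attained, and we do not treat upper bounds on rewards. Finally, deterministic multi-strategies with memory have non-convex achievable sets, so our methods do not apply to them.

## References

1. P. Ashok, K. Chatterjee, J. Křetínský, M. Weininger, T. Winkler. Approximating values of generalized-reachability stochastic games. *LICS*, 2020.
2. R. Aumann, M. Maschler. *Repeated Games with Incomplete Information*. MIT Press, 1995.
3. N. Balaji, S. Kiefer, P. Novotný, G. Pérez, M. Shirmohammadi. On the complexity of value iteration. *ICALP*, 2019.
4. J. Bernet, D. Janin, I. Walukiewicz. Permissive strategies: from parity games to safety games. *RAIRO ITA* 36, 2002.
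5. P. Bouyer, M. Duflot, N. Markey, G. Renault. Measuring permissivity in finite games. *CONCUR*, 2009.
6. R. Brenguier, V. Forejt. Decidability results for multi-objective stochastic games. *ATVA*, 2016.
7. T. Brihaye, A. Goeminne. Multi-weighted reachability games and their application to permissiveness. arXiv:2308.09625.
8. J. Canny. Some algebraic and geometric computations in PSPACE. *STOC*, 1988.
9. T. Chen, V. Forejt, M. Kwiatkowska, A. Simaitis, C. Wiltsche. On stochastic games with multiple objectives. *MFCS*, 2013.
10. T. Chen, M. Kwiatkowska, A. Simaitis, C. Wiltsche. Synthesis for multi-objective stochastic games: an application to autonomous urban driving. *QEST*, 2013.
11. A. Condon. The complexity of stochastic games. *Information and Computation* 96, 1992.
12. M. Crandall, H. Ishii, P.-L. Lions. User's guide to viscosity solutions of second order partial differential equations. *Bull. AMS* 27, 1992.
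13. K. Dräger, V. Forejt, M. Kwiatkowska, D. Parker, M. Ujma. Permissive controller synthesis for probabilistic systems. *LMCS* 11(2:16), 2015.
14. K. Etessami, M. Kwiatkowska, M. Vardi, M. Yannakakis. Multi-objective model checking of Markov decision processes. *LMCS* 4(4), 2008.
15. L. Heck, F. Macák, R. Andriushchenko, M. Češka, S. Junges. Shields to guarantee probabilistic safety in MDPs. arXiv:2605.10888.
16. M. Puterman. *Markov Decision Processes*. Wiley, 1994.
17. H. Siegelmann, E. Sontag. On the computational power of neural nets. *JCSS* 50, 1995.
18. A. Soleymani, G. Farina. A quasipolynomial algorithm for $\ell_\infty$ contractions. arXiv:2610.30122.
19. D. Yarotsky. Error bounds for approximations with deep ReLU networks. *Neural Networks* 94, 2017.

## Appendix A

### A.1. Proof of Lemma 4.4 (Discounting)

Let $R=2^{poly}\ge1$ bound all $R_s$. For a rational $0<\kappa<1/4$, put
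$$\beta=1-2\kappa,\qquad \alpha=\frac{16R}{\kappa^2},\qquad C=\frac2p+\frac{2\alpha}\kappa,\qquad \eta=\frac{\kappa^3}{4(2C)^n}.$$
Choose $\gamma$ with $R(1-\gamma)/\gamma=\eta$. Let $g=h^\gamma$, and let $f=h^{\gamma'}$ for an arbitrary $\gamma'<1$. Both take values in $[0,R]$, and they satisfy $F(g)\le g+\eta$ and $f\le F(f)$.

On $S\times[0,1]^2$, define
$$\Psi(s,\lambda,\mu)=f_s(\lambda)-\beta g_s(\mu)-2\kappa R_s-\alpha(\lambda-\beta\mu-\kappa)^2+\kappa\lambda^2 .$$
Let $\Psi^*$ be its maximum, attained at a point with second coordinate $\lambda^*$, and put $\Delta=\Psi^*-\Psi\ge0$. Taking $\lambda=\beta\mu+\kappa$ shows that $\Psi^*\ge-R$. By the choice of $\alpha$,
$$\Delta(s,\lambda,\mu)\le1\quad\Longrightarrow\quad \kappa/2\le\lambda-\beta\mu\le3\kappa/2.\tag{4}$$
For each $s$, fix a menu $B_s$ that attains the maximum in $F(f)_s(\lambda^*)$.

**Claim.** *Suppose $\Delta(s,\lambda^*,\mu)\le e$ and $e+\eta\le\kappa^3/4$. Then there are $a\in B_s$ and $\mu'$ such that $\Delta(t,\lambda^*,\mu')\le C(e+\eta)$ for all $t$ in the support of $\delta(s,a)$.*

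*Proof.* Since $F(g)\le g+\eta$, there is a random pair $(a,\mu')$ with $a\in B_s$, $\mathbb E\mu'=\mu$ and
$$\mathbb E\,Q_{s,B_s,a}(g)(\mu')\le g_s(\mu)+\eta.$$
Put $y=\lambda^*-\beta\mu$ and $\lambda'=\beta\mu'+y$. By (4), $\lambda'\in[\kappa/2,1-\kappa/2]$. Also $\mathbb E\lambda'=\lambda^*$, so
$$f_s(\lambda^*)\le\mathbb E\,Q_{s,B_s,a}(f)(\lambda').$$
The payoff $u=u(s,B_s,a)$ satisfies
$$u[\lambda']-\beta u[\mu']=yu_1+(2\kappa-y)u_2\le2\kappa u^+\le2\kappa\Big(R_s-\sum_t\delta(s,a)(t)R_t\Big).$$
The term of $\Psi$ with coefficient $\alpha$ is the same at $(\lambda',\mu')$ as at $(\lambda^*,\mu)$. Combining the three inequalities with $\mathbb E\lambda'^2=\lambda^{*2}+\mathbb E(\lambda'-\lambda^*)^2$ gives
$$\mathbb E\Big[\sum_t\delta(s,a)(t)\,\Delta(t,\lambda',\mu')+\kappa(\lambda'-\lambda^*)^2\Big]\le e+\eta .$$

Fix an outcome at which the bracket is at most $e+\eta$. Then $\Delta(t,\lambda',\mu')\le(e+\eta)/p$ for each successor $t$, and
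$$(\lambda'-\lambda^*)^2\le(e+\eta)/\kappa\le\kappa^2/4.$$
In particular, $2\lambda'-\lambda^*\in[0,1]$. The function $\lambda\mapsto\Psi(t,\lambda,\mu')+\alpha\lambda^2$ is convex. Its midpoint inequality for $\lambda^*$ and $2\lambda'-\lambda^*$, together with $\Psi\le\Psi^*$, gives
$$\Delta(t,\lambda^*,\mu')\le2\Delta(t,\lambda',\mu')+2\alpha(\lambda'-\lambda^*)^2\le C(e+\eta).\qquad∎$$

Put $e_0=0$ and $e_{j+1}=C(e_j+\eta)$. Then $e_j+\eta\le(2C)^j\eta\le\kappa^3/4$ for $j\le n$. The sets
$$S_j=\{s:\min_\mu\Delta(s,\lambda^*,\mu)\le e_j\}$$
are non-empty and increasing, so $S_j=S_{j+1}$ for some $j<n$. By the claim, each $s\in S_j$ has an action $a_s\in B_s$ all of whose successors lie in $S_j$.

Consider a bottom strongly connected component of the resulting Markov chain. On it $u^+=0$, since the $R_s$ are finite. Let $s$ maximise $f_s(\lambda^*)$ in this component. Then
$$f_s(\lambda^*)\le\gamma'Q_{s,B_s,a_s}(f)(\lambda^*)\le\gamma'f_s(\lambda^*),$$
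so $f_s(\lambda^*)=0$. It follows that $\Psi^*\le\kappa+e_j\le2\kappa$.

Evaluate $\Psi$ at $\lambda=\beta\mu+\kappa$ and let $\gamma'\to1$. This gives
$$h_{\bar s}(\beta\mu+\kappa)\le h^\gamma_{\bar s}(\mu)+4\kappa R\qquad\text{for all }\mu\in[0,1].$$
We also have $|\beta\mu+\kappa-\mu|\le\kappa$ and $h^\gamma\le h$. By Lemma 4.2, the two margins differ by at most $\kappa(4R+|x_1-x_2|)$. Choose $\kappa$ so that this is at most $\varepsilon$. Then $\gamma$ has polynomially many bits. ∎

### A.2. Proof of Theorem 3.5 (Lower Bounds)

**Networks.** A *network* is a finite directed graph with max nodes, min nodes, chance nodes and leaves. Each leaf is labelled with a rational affine function of $z$. We require that a leaf is reached almost surely, however the choices at max and min nodes are made.

On a compact interval $D$, the value $h^D$ of the network is defined by the following equations, where $t$ ranges over successors:
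$$h_v=\max_th_t,\qquad h_v=\operatorname{vex}_D\min_th_t,\qquad h_v=\sum_tp_th_t,\qquad h_v=\text{label}(v).$$
After identifying $D$ affinely with $[0,1]$, these are the Bellman equations of an ordinary stopping game, so Lemma 4.1 applies. Scaling all labels by a positive constant, or adding one affine function to all of them, has the same effect on the values.

Let $M$ be a power of two. Put $D_0=[0,M]$ and $D_1=[-2M,2M]$, and let $D$ denote either interval. We need both for the final reduction to MDPs.

**Parabolas.** For an integer $c$ and a power of two $e\ge1$, let $I_{c,e}$ be the piecewise affine interpolation of $z^2$ at the points $c+e\mathbb Z$. Between consecutive points $z^-$ and $z^+$, it equals $z^2+(z-z^-)(z^+-z)$. Put $V=I_{0,1}$. Comparing values at the breakpoints gives
$$\tfrac12\big(I_{c,2e}+I_{c+e,2e}\big)=I_{c,e}+\tfrac12e^2,\tag{5}$$
$$\max\big(I_{c,2e},I_{c+e,2e}\big)=I_{c+e/2,e}+\tfrac34e^2\qquad(e\ge2).\tag{6}$$

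**Lemma A.1.** *For $e\le4M$ and affine $\ell$, one can construct in polynomial time an acyclic network without min nodes whose value on $D$ is $I_{c,e}+\ell$.*

*Proof.* Change $c$ modulo $e$ so that $-6M<c\le-2M$. Then $I_{c,16M}$ and $I_{c+8M,16M}$ are affine on $D_1$, so they can be leaves. By (5) and (6), one chance node and one max node halve the spacing of such a pair, up to additive constants. We remove each constant by averaging with a constant leaf, which scales both functions by $1/2$. After $O(\log M)$ steps, rescale all labels and add $\ell$. ∎

The points $c+e\mathbb Z$ cut $D$ into *cells*.

**Lemma A.2.** *If $\chi$ is 1-Lipschitz, then $\operatorname{vex}_D(I_{c,e}+\chi)=I_{c,e}+\hat\chi$, where $\hat\chi$ is the convex envelope of $\chi$ taken separately on each cell.*

*Proof.* The function $\hat\chi$ is 1-Lipschitz and agrees with $\chi$ at the endpoints of cells. The slope of $I_{c,e}$ jumps by $2e\ge2$ between cells, so $I_{c,e}+\hat\chi$ is convex. On each cell it dominates every convex minorant of $I_{c,e}+\chi$. ∎

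**Programs.** A *signal* is a function $\varphi$ on $D$ with $|\varphi|\le\frac12$ and Lipschitz constant at most $\frac12$. A node *carries* $\varphi$ if its value is $V+\varphi$.

A *program* is a finite set of variables, each defined by one instruction of the following kinds:

- an affine function that is a signal on $D_1$;
- a maximum, minimum or rational convex combination of variables;
- $\operatorname{move}_{c,d}(t)$, for a variable $t$, an integer $c$ and a power of two $d\le M$.

Definitions may be cyclic, provided that every cycle contains a move.

**Lemma A.3.** *A program can be compiled in polynomial time into a network, which is acyclic if the program is. On both $D_0$ and $D_1$, each variable $v$ has a node carrying a signal $\varphi_v$. At integers $k\in[0,M]$, the signals satisfy all instructions of the first two kinds. If $v=\operatorname{move}_{c,d}(t)$, then*
$$\varphi_v(k)=\frac{\varphi_t(k-d)}{8d}\qquad\text{whenever }k\equiv c+d\pmod{4d}\text{ and }d\le k\le M-d .$$

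*Proof.* We first give a gadget for each instruction, assuming that its inputs carry signals. Affine instructions use Lemma A.1. Maxima and convex combinations use max and chance nodes. Minima use min nodes and Lemma A.2 with $e=1$. In each case the output carries a signal with the required values at the integers.

For a move whose input $t$ carries $\varphi$, take a min node with three successors, of values
$$\tfrac12\big(I_{c,4d}+h_t\big),\qquad\tfrac12\big(I_{c+2d,4d}+V\big),\qquad I_{c,2d}+\tfrac14 .$$
Let $\rho\in[0,2d]$ be the distance from $z$ to $c+4d\mathbb Z$, and put $\rho'=2d-\rho$. Then
$$I_{c,4d}=z^2+\rho(4d-\rho),\qquad I_{c,2d}=z^2+\rho\rho',\qquad V(z)=z^2+V(\rho)-\rho^2 .$$
Hence $\frac12(I_{c,4d}+V)=I_{c,2d}+\frac12V(\rho)$, and the same holds for the second successor with $\rho'$ in place of $\rho$.

Now $V(\rho)=\rho$ for $\rho\le1$, and $V(\rho)\ge\rho$ otherwise. The minimum of the three values is therefore $I_{c,2d}+\chi$, where
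$$\chi=\min\big\{\tfrac12(\rho+\varphi),\ \tfrac12\rho',\ \tfrac14\big\}.$$
This function is $\frac34$-Lipschitz, and $|\chi|\le\frac14$. By Lemma A.2, the min node has value $I_{c,2d}+\hat\chi$.

Consider a cell $[k-d,k+d]$ with $k-d\equiv c\pmod{4d}$, and put $\varphi_0=\varphi(k-d)$. At its endpoints, $\chi$ takes the values $\varphi_0/2$ and $0$, so its chord is $\varphi_0\rho'/(4d)$. All three terms of $\chi$ lie above this chord. This is clear for the last two, and for the first,
$$\tfrac12(\rho+\varphi)\ge\tfrac12\varphi_0+\tfrac14\rho\ge\tfrac12\varphi_0-\frac{\varphi_0\rho}{4d}=\frac{\varphi_0\rho'}{4d}.$$
So $\hat\chi$ equals the chord, and $\hat\chi(k)=\varphi_0/4$.

Finally, for $e=d,d/2,\dots,1$ in turn, average the current node with a network of value $I_{c+e,2e}-e^2$. By (5), the result has value $V+\hat\chi/(2d)$. It carries a signal, with the required value at $k$.

Now connect the gadgets. Every cycle passes through a fair coin whose other outcome is an acyclic network, so a leaf is reached almost surely. Consider the map that applies all gadgets once to the values of the variables. It is non-expansive, and a move contracts differences in its input by a factor of at least two. Every sufficiently long chain of dependencies contains a move, so a power of the map is a contraction. The map preserves the non-empty closed set of families of the form $V+\text{signal}$. Its unique fixed point, which is the value of the network, therefore lies in that set. ∎

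**Circuits.** A *circuit* has gates for maxima, minima and rational linear combinations, so it computes a positively homogeneous map $\Phi$. We represent constants using an input that stands for 1. In particular, we can compute $\operatorname{clip}(y)=\max(0,\min(y,1))$.

A tuple of variables *holds* a vector $y$ at $k$ if its signals at $k$ are $y$ and $-y$. Every circuit has an acyclic program without moves that holds $\omega\Phi(y)$ wherever its inputs hold $y$. Here $\omega\in(0,1]$ has polynomially many bits.

To see this, arrange the circuit in layers, and let $\Lambda\ge1$ bound the sum of absolute coefficients of each linear gate. Scale each layer by a further factor $1/\Lambda$. A linear gate then becomes a convex combination of signed inputs and 0. For the negated copies, exchange max and min.

We now give two programs. Each has an output variable whose signal at a specified integer $k^*\in[0,M]$ is $\xi$ on yes-instances and $-\xi$ on no-instances, for some $\xi>0$.

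**Quantified Boolean formulas.** Consider $\mathsf Q_qx_q\dots\mathsf Q_1x_1\,\phi$, and let $M=4^{q+1}$. Encode an assignment as $k=\sum_ix_i4^{i-1}$.

A circuit recovers the digits from $(k,1)$. Indeed, $x_q=\operatorname{clip}(k-4^{q-1}+1)$, and we continue with $k-4^{q-1}x_q$. The circuit then evaluates $\phi$ to $\pm1$. Give it the affine signals $\pm z/(4M)$ and $\pm1/(4M)$ as inputs, and call its output $v_0$.

For $i=1,\dots,q$, put $d=4^{i-1}$ and $c=(d-1)/3$. Define $v_i$ to be the maximum (if $\mathsf Q_i=\exists$) or the minimum (if $\mathsf Q_i=\forall$) of
$$v_{i-1}/(8d)\qquad\text{and}\qquad\operatorname{move}_{c,d}(v_{i-1}).$$

Suppose that $k$ encodes an assignment with $x_1=\dots=x_i=1$. Then $k\equiv c+d\pmod{4d}$, and $k-d$ encodes the same assignment with $x_i=0$. By induction, the signal of $v_i$ at $k$ is
$$\pm\frac{\omega}{4M}\prod_{j\le i}\frac1{8\cdot4^{j-1}},$$
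according to the truth of $\mathsf Q_ix_i\dots\mathsf Q_1x_1\,\phi$ under the remaining digits. Take the output $v_q$ and $k^*=(4^q-1)/3$. This program is acyclic, and $\xi\ge2^{-poly}$.

**Exponential-time machines.** Take a deterministic two-stack machine that decides an EXPTIME-complete language within $H=2^{poly}$ steps and then repeats its final configuration. Let $M>H$.

Following [17], encode a binary stack $w_1w_2\dots$ as $y=\sum_i(2w_i+1)4^{-i}$. Non-emptiness is $\operatorname{clip}(4y)$, and the top bit is $\operatorname{clip}(4y-2)$. Pushing or popping a given bit is an affine operation. The product of a bit $e$ and a number $y\in[0,1]$ is $\min(e,y)$. Hence a circuit can clip the result of each possible transition, multiply it by the bit that enables that transition, and sum.

So a circuit $\Phi$ maps each configuration $y^k\in[-1,1]^l$ to the next one. A configuration consists of the control state in one-hot form, the two stacks, the constant 1, and an output coordinate. The output coordinate is 1 in the accepting state and $-1$ otherwise.

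Use four tuples of variables $Y^j$, for $j\in\mathbb Z/4$. Let $Z^j$ be the output of the program for $\Phi$ applied to the coordinatewise $\operatorname{move}_{j-1,1}(Y^{j-1})$. Put $Y^j=Z^j$ for $j\ne0$. For $j=0$, put
$$Y^0_i=\max\Big(\frac{y^0_i-z}{8M},\ \min\Big(\frac{y^0_i+z}{8M},\ Z^0_i\Big)\Big),$$
using $-y_i^0$ for the negated copies.

At $k=0$, this forces $Y^0$ to hold $y^0/(8M)$. At $k\ge4$, it leaves unchanged any value of magnitude at most $1/(8M)$. By induction and homogeneity,
$$Y^{k\bmod4}\ \text{ holds }\ \frac{(\omega/8)^k}{8M}\,y^k\ \text{ at }k,\qquad 0\le k\le H .$$
Take $k^*=H$ and the output coordinate of $Y^{H\bmod 4}$. Here $\xi\ge2^{-N}$ for some $N=2^{poly}$.

**Ordinary two-objective games.** In either construction, let $v$ be the output node, and put $\ell^*(z)=2k^*z-k^{*2}$. We have $V(z)-\ell^*(z)=V(z-k^*)\ge|z-k^*|$, and $\varphi_v$ is $\frac12$-Lipschitz. Therefore
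$$\min_D\big(h^D_v-\ell^*\big)=\varphi_v(k^*)=\pm\xi\qquad\text{for both }D=D_0\text{ and }D=D_1.\tag{7}$$

Substitute $\lambda=(z+2M)/(4M)$, so that $D_1$ becomes $[0,1]$ and $D_0$ becomes $[\frac12,\frac34]$. The labels and $\ell^*$ now correspond to vectors, whose entries are bounded in absolute value by some $C=2^{poly}$. Add $(3C,-C)$ to each vector and divide by $4C$. Each label, and also $\ell^*$, then has the form
$$\lambda b'-(1-\lambda)c'\qquad\text{with }0\le c'\le\tfrac12\le b'\le1,$$
and (7) holds with $\xi'=\xi/(4C)$ in place of $\xi$.

To obtain a reachability game, add $(0,1)$ to all these vectors. A leaf then visits two target sets independently, with probabilities $b'$ and $1-c'$, before moving to $\bot$. By Lemma 4.2 and (7), the threshold corresponding to $\ell^*$ has margin $\pm\xi'$.

**Permissive synthesis on MDPs.** Use the normalised network, without the last shift by $(0,1)$, and give every node to the controller.

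- Actions of max and chance nodes have penalty 0.
- Actions of min nodes have penalty 4.
- A leaf labelled $\lambda b'-(1-\lambda)c'$ has two actions. The first has penalty 0, and visits the target with probability $b'$ on its way to $\bot$. The second has penalty $c'$ and moves directly to $\bot$.

The property is reachability of the target, and the thresholds $b,c$ are given by $\ell^*=\lambda b-(1-\lambda)c$.

Let $\tilde h$ be the fixed point of this menu game, so that $0\le\tilde h\le1$. We compare its equations with those of the network.

- At max nodes, singleton menus dominate. So the equations at max and chance nodes are unchanged.
- At a leaf, $\tilde h$ is the maximum of the label and 0. This equals the label for $\lambda\ge\frac12$.
- At a min node, the full menu gives $\operatorname{vex}_{D_1}\min_t\tilde h_t\ge0$. Any other menu gives at most $1-4(1-\lambda)$, which is non-positive for $\lambda\le\frac34$.

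Thus, on $D_1$, $\tilde h$ is at least the right-hand side of the network's equations. On $D_0$, it is at most the right-hand side of the equations for $D_0$, because restricting the interval can only increase an envelope. Lemma 4.1 gives
$$\tilde h\ge h^{D_1}\ \text{ on }D_1,\qquad\tilde h\le h^{D_0}\ \text{ on }D_0 .$$
By (7), the margin of $(b,-c)$ is again exactly $\pm\xi'$.

The reduction from quantified Boolean formulas gives acyclic instances with $\xi'\ge2^{-poly}$, which proves the lower bounds in parts 1 and 4. The reduction from machines gives stopping instances with $\xi'\ge2^{-2^{poly}}$, which proves the lower bounds in parts 2 and 3. ∎
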